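\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\pa}{\partial}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Submanifolds of two space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the pairs of isometric immersions of a Riemannian manifold $M^n$ into pseudo-Riemannian space forms of different curvatures whose codimensions satisfy $p+q\le n-1$. Nothing is assumed about the indices or the second fundamental forms. Locally on an open dense subset, exactly one of two cases occurs. Either the pair is cut out by an umbilical hypersurface from two maps of an $(n+1)$-manifold into space forms of equal curvature that induce the same metric, or $p+q=n-1$ and both immersions are holonomic, in common coordinates and subject to explicit quadratic relations. For $p=q=1$ and $n=3$, the second case is the characterization found by Canevari and Tojeiro. We construct examples of the second kind for all dimensions, indices and curvatures, and we show that the range $p+q\le n-1$ is optimal.
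\end{abstract}

Throughout, $\Q_s^N(c)$ is the standard space form of dimension $N$, curvature $c$ and arbitrary index $s$. It is the pseudo-Euclidean space $\R_s^N$ if $c=0$, and otherwise a component of the quadric $\la y,y\ra=1/c$ in a pseudo-Euclidean space of dimension $N+1$. All maps are smooth, and $M^n$, $n\ge 2$, is a connected \emph{Riemannian} manifold. A \emph{pair} consists of two isometric immersions
$$f\colon M^n\to\Q_s^{n+p}(c)\quad\mbox{and}\quad \tilde f\colon M^n\to\Q_{\tilde s}^{n+q}(\tilde c),\qquad c\ne\tilde c,\quad p,q\ge0 .$$
We write $\alpha,\tilde\alpha$ for their second fundamental forms and $A,\tilde A$ for their shape operators. This paper deals with the following question.\vspace{1ex}

\noindent\emph{Problem $*$: What are the pairs with $p+q\le n-1$?}\vspace{1ex}

If one of the codimensions is zero, then $M^n$ has constant curvature, and the problem goes back to Cartan \cite{ca} and Moore \cite{mo}; see also \cite{dt1,dt2}. For Riemannian ambient spaces with $c>\tilde c$, $q=1$ and $p\le n-3$, do Carmo and Dajczer \cite{dcd} found a common umbilical subspace of dimension at least $n-p$. Dajczer and Tojeiro \cite{dt1} explained pairs of hypersurfaces with $n\ge4$ by an intersection construction. Canevari and Tojeiro \cite{ct} treated $p=q=1$ with $s,\tilde s\in\{0,1\}$. Their main theorem concerns $n=3$. It characterizes the solutions with three distinct principal curvatures as holonomic hypersurfaces that satisfy three quadratic relations. We show that this is the case $p=q=1$ of a theorem valid whenever $p+q=n-1$, and we describe all the remaining solutions of Problem $*$.

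The two kinds of solutions are told apart by a pointwise condition. We call $x\in M^n$ a \emph{weak-umbilic} of the pair if there are normal vectors $\eta\in N_fM(x)$ and $\tilde\eta\in N_{\tilde f}M(x)$ such that
\begin{equation}\label{wu}
A_\eta+cI=\tilde A_{\tilde\eta}+\tilde cI\quad\mbox{and}\quad \la\eta,\eta\ra+c=\la\tilde\eta,\tilde\eta\ra+\tilde c .
\end{equation}
For $q=0$ this is the notion used in \cite{mo}.

We begin with the solutions that consist of weak-umbilics. Interchanging $f$ and $\tilde f$ if necessary, assume that $c>\tilde c$. Fix an umbilical embedding $\iota\colon\Q_s^{n+p}(c)\to\Q_s^{n+p+1}(\tilde c)$ and put $\hat f=\iota\circ f$. We say that the pair is an \emph{intersection} on an open set $U\subset M^n$ if there are a manifold $N^{n+1}\supset U$ and maps
$$H\colon N^{n+1}\to\Q_s^{n+p+1}(\tilde c)\quad\mbox{and}\quad\tilde H\colon N^{n+1}\to\Q_{\tilde s}^{n+q}(\tilde c)$$
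with the following properties:
\begin{itemize}
\item[(a)] $H$ and $\tilde H$ induce the same symmetric bilinear form on $N^{n+1}$;
\item[(b)] $H$ is an embedding transversal to $\im\iota$, and $U=H^{-1}(\im\iota)$;
\item[(c)] $H|_U=\hat f|_U$ and $\tilde H|_U=\tilde f|_U$.
\end{itemize}
If $s=0$, the form in (a) is a Riemannian metric, and $H$ and $\tilde H$ are isometric immersions into space forms of \emph{equal} curvature. If $s>0$, the form may be degenerate. This already happens for $q=0$ and an umbilical $f\colon\Q_0^n(\tilde c)\to\Q_1^{n+1}(c)$.

\begin{theorem}\label{inter}
For a pair with $c>\tilde c$ and $p+q\le n-1$, the following assertions are equivalent, and both hold if $p+q\le n-2$.
\begin{itemize}
\item[$(i)$] Every point of $M^n$ is a weak-umbilic.
\item[$(ii)$] Each point of an open dense subset of $M^n$ has a neighborhood $U$ on which the pair is an intersection.
\end{itemize}
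When they hold, $U$ can be chosen to carry a foliation of dimension at least $n-p-q+1$ such that, for any two points $x,y$ of the same leaf,
\begin{equation}\label{contact}
\la\hat f_*X,\hat f_*Y\ra=\la\tilde f_*X,\tilde f_*Y\ra\quad\mbox{for all } X\in T_xM,\ Y\in T_yM,
\end{equation}
the products being taken in the flat ambient spaces. If $s=\tilde s=0$ and $\hat f,\tilde f$ are regarded as maps into a single space form of curvature $\tilde c$, then for each leaf there is an isometry $\tau$ of that space such that $\tau\circ\hat f$ and $\tilde f$ agree to first order at all points of the leaf.
\end{theorem}

For $s=0$ and $q=1$ the map $\tilde H$ is a local isometry, and one recovers the construction in \cite{dt1,ct}. The dimension of the leaves then matches the bound in \cite{dcd}. An example of Henke, recalled in \cite{dt1}, shows that one must pass to a dense subset even for $p=0$ and $q=2$.

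In higher codimension the closest results belong to the theory of genuine deformations. For Riemannian ambient spaces and $p+q\le n-2$, the work of Dajczer and Florit \cite{df} gives isometric extensions of $\hat f$ and $\tilde f$ provided that $\min\{p+1,q\}\le5$. That restriction comes from a lemma on flat bilinear forms that fails in general \cite{df2}. Florit and Guimar\~aes \cite{fg} removed it by allowing the extensions to be singular along $M^n$. A conformal counterpart of the intersection construction appears in \cite{ft}. Theorem \ref{inter} needs neither the restriction nor the singularities, allows any indices, and reaches $p+q=n-1$.\vspace{1ex}

To describe the other solutions, recall that $f$ is \emph{holonomic} if $M^n$ has global orthogonal coordinates $u_1,\dots,u_n$ whose coordinate fields $\pa_i$ diagonalize $\alpha$. The normal bundle is then flat. If $M^n$ is simply connected, choose a parallel orthonormal normal frame $\xi_1,\dots,\xi_p$, and put $\epsilon_r=\la\xi_r,\xi_r\ra$. The metric and the shape operators are given by
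\begin{equation}\label{forms}
ds^2=\sum_i v_i^2du_i^2\quad\mbox{and}\quad A_{\xi_r}\pa_i=v_i^{-1}V_{ir}\pa_i ,
\end{equation}
with nowhere vanishing $v_i$. We regard $v=(v_i)$ as a column and $V=(V_{ir})$ as an $n\times p$ matrix, and call $(v,V)$ the \emph{data} of $f$. For $\tilde f$ we write $\tilde\epsilon_1,\dots,\tilde\epsilon_q$ and $\tilde V$. The fundamental theorem of submanifolds takes the following standard form (cf.\ \cite{ct,dt}).

\begin{proposition}\label{fund}
The data of a holonomic immersion into $\Q_s^{n+p}(c)$ and the functions $h_{ij}=v_i^{-1}\pa_iv_j$ satisfy, for distinct $i,j,k$,
\begin{equation}\label{sys}
\left\{\begin{array}{l}
(i)\ \pa_jv_i=h_{ji}v_j,\qquad (ii)\ \pa_jh_{ik}=h_{ij}h_{jk},\vspace{1ex}\\
(iii)\ \pa_ih_{ij}+\pa_jh_{ji}+\sum_{l\ne i,j}h_{li}h_{lj}+cv_iv_j+\sum_r\epsilon_rV_{ir}V_{jr}=0,\vspace{1ex}\\
(iv)\ \pa_jV_{ir}=h_{ji}V_{jr}.
\end{array}\right.
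\end{equation}
Conversely, suppose that $s$ of the signs $\epsilon_r$ are negative. Then a solution of (\ref{sys}) on a simply connected domain, with all $v_i$ nowhere zero, determines such an immersion, uniquely up to congruence.
\end{proposition}

When $p+q=n-1$ we use the $n\times n$ matrix
$$J=\diag(c-\tilde c,\ \epsilon_1,\dots,\epsilon_p,\ -\tilde\epsilon_1,\dots,-\tilde\epsilon_q),$$
where $s$ of the $\epsilon_r$ and $\tilde s$ of the $\tilde\epsilon_a$ are negative. By $\delta=\diag(\delta_1,\dots,\delta_n)$, with $\delta_i=\pm1$, we denote a matrix with the same signature as $J$.

\begin{theorem}\label{hol}
Let $p+q=n-1$ and $c\neq\tilde c$. Let $f\colon M^n\to\Q_s^{n+p}(c)$ be a holonomic immersion of a simply connected manifold whose data satisfy
\begin{equation}\label{quad}
\sum_i\delta_iv_i^2=\frac1{c-\tilde c},\qquad \sum_i\delta_iv_iV_{ir}=0,\qquad
\sum_i\delta_iV_{ir}V_{ir'}=\begin{cases}\epsilon_r,& r=r',\\ 0,& r\ne r'.\end{cases}
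\end{equation}
Then there is an isometric immersion $\tilde f\colon M^n\to\Q_{\tilde s}^{n+q}(\tilde c)$, holonomic in the same coordinates, such that the matrix $\cV=(v,V,\tilde V)$ satisfies
\begin{equation}\label{orth}
\cV J\cV^t=\delta .
\end{equation}
These properties determine $\tilde f$ up to congruence, and the pair $(f,\tilde f)$ has no weak-umbilics.

Conversely, let $x$ be a point that is not a weak-umbilic of a pair with $p+q\le n-1$. Then $p+q=n-1$, and near $x$ the pair is of the type just described.
\end{theorem}

Take $p=q=1$ and $n=3$. After rescaling the coordinates and, if needed, changing the sign of $\delta$, the relations (\ref{quad}) become those of the main theorem of \cite{ct}. There $f$ is assumed to have three distinct principal curvatures, which excludes weak-umbilics (Remark \ref{hyp}). For $p=1$ and any $n$, the same three relations with $n$ summands characterize the hypersurfaces that have a second immersion, of codimension $n-2$, without weak-umbilics. For $q=0$ one gets the principal coordinates of Cartan and Moore.

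Together, Theorems \ref{inter} and \ref{hol} answer Problem $*$.

\begin{theorem}\label{main}
Let $(f,\tilde f)$ be any pair with $p+q\le n-1$, labelled so that $c>\tilde c$. Then each point of an open dense subset of $M^n$ has a neighborhood on which exactly one of the following holds:
\begin{itemize}
\item[$(i)$] the pair is an intersection;
\item[$(ii)$] $p+q=n-1$, and $f$ and $\tilde f$ are holonomic in common coordinates, with data satisfying (\ref{orth}).
\end{itemize}
\end{theorem}

Case $(i)$ reduces Problem $*$ to the classical problem of isometric deformations at fixed ambient curvature, which we do not attempt to solve. Case $(ii)$ has a global consequence.

\begin{corollary}\label{compact}
If $M^n$ is compact and carries a pair with $p+q\le n-1$ and no weak-umbilics, then $M^n$ is finitely covered by a torus.
\end{corollary}

Our last result shows that none of the bounds above can be improved.

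\begin{theorem}\label{sharp}
\begin{itemize}
\item[(a)] Pairs without weak-umbilics exist whenever $p+q=n-1$, for all $c\ne\tilde c$, $0\le s\le p$ and $0\le\tilde s\le q$.
\end{itemize}
Assume now that $s=\tilde s=0$, $c>\tilde c=0$ and $q\ge1$.
\begin{itemize}
\item[(b)] If $p+q=n$, there are pairs that are nowhere an intersection and for which $\alpha$ and $\tilde\alpha$ are nowhere simultaneously diagonalizable.
\item[(c)] If $p+q\le n-1$, there are intersections for which no local foliation of dimension greater than $n-p-q+1$ satisfies (\ref{contact}).
\end{itemize}
\end{theorem}

\section{Proof of Theorem \ref{inter}}

We start with an algebraic lemma that is also needed for Theorem \ref{hol}. Give the bundle $W=\R\oplus N_fM\oplus N_{\tilde f}M$, of rank $p+q+1$, the nondegenerate inner product
$$\lla(t,\xi,\tilde\xi),(t',\xi',\tilde\xi')\rra=(c-\tilde c)tt'+\la\xi,\xi'\ra-\la\tilde\xi,\tilde\xi'\ra ,$$
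and define
$$\beta(X,Y)=\big(\la X,Y\ra,\ \alpha(X,Y),\ \tilde\alpha(X,Y)\big).$$
Subtracting the Gauss equations of $f$ and $\tilde f$ shows that $\beta$ is flat in the sense of \cite{mo}. That is, $\lla\beta(X,Y),\beta(Z,T)\rra$ is symmetric in all four arguments. Condition (\ref{wu}) says that $\zeta=(1,\eta,\tilde\eta)$ is null and orthogonal to the image of $\beta$. Put $\beta_X=\beta(X,\cdot\,)$ and
$$\rho(x)=\max\{\rank\beta_X : X\in T_xM\}.$$
The next proof adapts arguments of Moore \cite{mo}. No restriction on the signature of $W$ is needed, because the first component of $\beta$ is positive definite.

\begin{lemma}\label{alg}
Assume that $p+q\le n-1$, and let $x\in M^n$.
\begin{itemize}
\item[(a)] If $\rank\beta_X=\rho(x)$ and $Z\in\ker\beta_X$ is a unit vector, then $\zeta=\beta(Z,Z)$ is null and orthogonal to the image of $\beta$.
\item[(b)] The point $x$ is a weak-umbilic if and only if $\rho(x)<n$. In particular, the weak-umbilics form a closed set, which is all of $M^n$ if $p+q\le n-2$.
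\item[(c)] If $\rho(x)=n$, then $p+q=n-1$ and some orthonormal basis $e_1,\dots,e_n$ of $T_xM$ diagonalizes $\beta$. The vectors $w_i=\beta(e_i,e_i)$ form an orthogonal basis of $W(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For every $Y$ we have $\beta(Y,Z)\in\im\beta_X$. Otherwise, since $\beta_{X+tY}Z=t\beta(Y,Z)$, the rank of $\beta_{X+tY}$ would exceed $\rho(x)$ for small $t\ne0$. Writing $\beta(Y,Z)=\beta(X,Y')$, we obtain for every $T$
\begin{align*}
\lla\beta(Z,Z),\beta(Y,T)\rra&=\lla\beta(Y,Z),\beta(Z,T)\rra\\
&=\lla\beta(X,Y'),\beta(Z,T)\rra=\lla\beta(X,Z),\beta(Y',T)\rra=0 .
\end{align*}
Taking $Y=T=Z$ shows that $\zeta$ is null.

(b) If $\rho(x)<n$, then (a) applies, and the first component of $\zeta$ is $1$. So $x$ is a weak-umbilic. Conversely, at a weak-umbilic $\beta$ takes values in a hyperplane of $W(x)$, whence $\rho(x)\le p+q<n$. The last assertion holds because $\rho$ is lower semicontinuous and $\rho\le p+q+1$.

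(c) Choose $X$ with $\beta_X$ injective. Then $p+q+1=n$ and $\beta_X$ is an isomorphism. Define $B_Y=\beta_X^{-1}\circ\beta_Y$. By flatness,
$$\lla\beta(B_YZ,T),\beta(X,S)\rra=\lla\beta(X,B_YZ),\beta(T,S)\rra=\lla\beta(Y,Z),\beta(T,S)\rra .$$
Since $\beta_X$ is onto, $\beta(B_YZ,T)$ is symmetric in $Y,Z,T$. Its first component shows that every $B_Y$ is self-adjoint. Moreover $\beta_X(B_TB_YZ)=\beta(T,B_YZ)$ is symmetric in $T$ and $Y$, so these operators commute. Let $e_1,\dots,e_n$ be a common orthonormal eigenbasis. For $i\ne j$, the vector $B_{e_i}e_j=B_{e_j}e_i$ lies in $\R e_j\cap\R e_i$. Hence it vanishes, and $\beta(e_i,e_j)=0$. The $w_i$ therefore span $W(x)$, and $\lla w_i,w_j\rra=\lla\beta(e_i,e_j),\beta(e_i,e_j)\rra=0$.
\end{proof}

\begin{remark}\label{hyp}
Let $p=q=1$ and let $x$ be a weak-umbilic. Then $\zeta^\perp$ is spanned by $\zeta$ and a non-null vector $w$ with zero first component. Thus $\beta=\la\,,\ra\zeta+\psi w$ for a symmetric form $\psi$, and flatness gives $\rank\psi\le1$. So $f$ and $\tilde f$ both have a principal curvature of multiplicity at least $n-1$ at $x$.
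\end{remark}

The second lemma provides the extension. Ruled extensions along a bundle such as $L$ below are the basic device of \cite{df,fg}. The difficulty is to find a ruling transversal to $M^n$. We obtain one from a classical fact of projective differential geometry, used for tangential varieties in \cite{gh}: the tangent space of the image of a map of constant rank does not change along a fibre. We call a subspace \emph{null} if the inner product vanishes identically on it.

\begin{lemma}\label{fol}
Let $E$ be a pseudo-Euclidean space, $G\colon M^n\to E$ a map, and $L\subset M^n\times E$ a vector subbundle with null fibres. Assume that $G_*TM\subset L$, that $d\mu(TM)\subset L^\perp$ for every local section $\mu$ of $L$, and that
$$k:=\dim E-2\rank L<n .$$
Then each point of an open dense subset of $M^n$ has a coordinate neighborhood $(U;z_1,\dots,z_n)$ with the following properties, for some $d\ge n-k$.
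\begin{itemize}
\item[(a)] For each slice $\sigma$ on which $z_{d+1},\dots,z_n$ are constant, the subspace $L_\sigma=\sum_{x\in\sigma}L_x$ of $E$ is null.
\item[(b)] The map $\lambda=\pa^2G/\pa z_1^2$ satisfies $\lambda(x)\in L_\sigma$ and $d\lambda(T_xM)\subset L_\sigma$ for all $x\in\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypotheses pass to open subsets, so it is enough to find one such $U$. Let $\ell=\rank L$, and define $\Psi\colon L\to E$ by $\Psi(x,\mu)=G(x)+\mu$. The differential of $\Psi$ maps the vertical space at $(x,\mu)$ isomorphically onto $L_x$. By the hypotheses,
\begin{equation}\label{sandwich}
L_x\subset\im d\Psi_{(x,\mu)}\subset L_x^\perp .
\end{equation}
The total space of $L$ has dimension $n+\ell$, while $\dim L_x^\perp=\ell+k$. Hence $\dim\ker d\Psi\ge n-k$ everywhere.

Choose a point $(x_0,\mu_0)$ where $d\Psi$ has maximal rank, and let $d$ be the dimension of its kernel there. A neighborhood $\mathcal O$ of this point is mapped submersively by $\Psi$ onto an embedded submanifold $P\subset E$ of dimension $n+\ell-d$. Take a submanifold $\Sigma^{n-d}\subset P$ through $\Psi(x_0,\mu_0)$ whose tangent space at that point is a complement of $L_{x_0}$ in the tangent space of $P$. Then $\mathcal O\cap\Psi^{-1}(\Sigma)$ is an $n$-dimensional submanifold with no nonzero vertical tangent vector at $(x_0,\mu_0)$. Near that point it is therefore the graph of a section $\mu$ of $L$ over a neighborhood $U$ of $x_0$, and $G+\mu\colon U\to\Sigma$ is a submersion. Shrink $U$ to a coordinate cube whose slices $\sigma$ are the fibres of this submersion.

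If $x,y\in\sigma$, then $\Psi$ sends $(x,\mu(x))$ and $(y,\mu(y))$ to the same point $m\in P$. By (\ref{sandwich}),
$$L_x\subset T_mP\subset L_y^\perp ,$$
which proves (a).

Along $\sigma$, every $\pa G/\pa z_j$, $1\le j\le n$, takes values in the fixed vector space $L_\sigma$. Since $\pa/\pa z_1$ is tangent to $\sigma$, so do all of its derivatives with respect to $z_1$. Among these are $\lambda$ and $\pa\lambda/\pa z_j=\pa^3G/\pa z_1^2\pa z_j$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{inter}]
By Lemma \ref{alg}, $(i)$ holds if $p+q\le n-2$. Let $\nu$ be the mean curvature vector of $\iota$. Then $\la\nu,\nu\ra=c-\tilde c$, and the second fundamental form of $\hat f$ is $\hat\alpha=\iota_*\alpha+\la\,,\ra\nu$. We identify $W$ with $N_{\hat f}M\oplus N_{\tilde f}M$ through $(t,\xi,\tilde\xi)\mapsto(t\nu+\iota_*\xi,\tilde\xi)$, so that $\beta=(\hat\alpha,\tilde\alpha)$.

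Assume $(i)$. The function $\rho<n$ is locally constant on an open dense set. Near a point of that set, choose a vector field $X$ with $\rank\beta_X=\rho$ and a smooth unit section $Z$ of $\ker\beta_X$. By Lemma \ref{alg}, $\zeta=\beta(Z,Z)$ is a smooth, nowhere vanishing, null section of $W$ that is orthogonal to the image of $\beta$.

Let $E_1$ and $E_2$ be the flat ambient spaces of $\Q_s^{n+p+1}(\tilde c)$ and $\Q_{\tilde s}^{n+q}(\tilde c)$; for $\tilde c=0$ they are these spaces themselves. Give $E=E_1\oplus E_2$ the difference of the two inner products. Define
$$G=(\hat f,\tilde f)\quad\mbox{and}\quad L=G_*TM+\R\,\tilde c\,G+\R\zeta .$$
The fibres of $L$ are null. Its rank is $n+1$ if $\tilde c=0$ and $n+2$ otherwise, and in both cases $\dim E-2\rank L=p+q-1$. The Gauss formula
\begin{equation}\label{gauss}
X(G_*Y)=G_*\nabla_XY-\tilde c\,\la X,Y\ra G+\beta(X,Y)
\end{equation}
shows that the derivatives of sections of $G_*TM+\R\,\tilde c\,G$ lie in $L^\perp$. Differentiating the relations that express $\zeta\perp L$, we see that the derivatives of $\zeta$ lie in $L^\perp$ as well. So Lemma \ref{fol} applies with $k=p+q-1$. It gives a foliation of dimension at least $n-p-q+1$, and its part (a) implies (\ref{contact}).

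With $U$ and $\lambda$ as in that lemma, define $\cG=(\cG_1,\cG_2)\colon U\times\R\to E$ by
$$\cG(x,t)=G(x)+t\lambda(x).$$
For $x\in\sigma$, the image of $d\cG_{(x,t)}$ lies in the null space $L_\sigma$. Hence $\cG_1$ and $\cG_2$ induce the same bilinear form. If $\tilde c=0$, put $H=\cG_1$ and $\tilde H=\cG_2$. If $\tilde c\ne0$, then $\cG(x,t)\in L_\sigma$ too, so near $t=0$ we may write
$$\la\cG_1,\cG_1\ra=\la\cG_2,\cG_2\ra=\varphi^2/\tilde c,\qquad\varphi>0,\quad\varphi(x,0)=1 .$$
In this case put $H=\cG_1/\varphi$ and $\tilde H=\cG_2/\varphi$. These maps take values in the space forms. They induce the same form, because
$$\la d\cG_1,d\cG_1\ra=d\varphi^2/\tilde c+\varphi^2\la dH,dH\ra ,$$
where $d\varphi^2=d\varphi\otimes d\varphi$, and the same identity holds for $\cG_2$ and $\tilde H$.

In either case $H$ and $\tilde H$ restrict to $\hat f$ and $\tilde f$ at $t=0$. There, with $T=\pa/\pa z_1$,
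$$H_*\pa_t=\hat f_*\nabla_TT+\hat\alpha(T,T),\qquad\mbox{so}\qquad\la H_*\pa_t,\nu\ra=(c-\tilde c)\la T,T\ra\ne0 .$$
Thus $H$ is an immersion transversal to $\im\iota$ along $U\times\{0\}$. On a small neighborhood $N^{n+1}$ of any point of $U\times\{0\}$, it is an embedding and $H^{-1}(\im\iota)=\{t=0\}$. This proves $(ii)$.

Suppose in addition that $s=\tilde s=0$, and enlarge one of the two factors so that $E_1=E_2$. If $(y,0)\in L_\sigma$, then $y$ is null, and for $\tilde c<0$ it is orthogonal to the time-like vector $\hat f(x)$, $x\in\sigma$. Hence $y=0$, and the same holds for the other factor. So $L_\sigma$ is the graph of a linear isometry between two subspaces of $E_1$. These subspaces are nondegenerate, since for $\tilde c<0$ they contain time-like vectors. The isometry therefore extends to $E_1$. The extension is the required $\tau$ if $\tilde c\ne0$. If $\tilde c=0$, we compose it with a translation, using that $\sigma$ is connected.

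Finally, we show that if a pair of any codimensions is an intersection on $U$, then every $x\in U$ is a weak-umbilic. As the weak-umbilics form a closed set when $p+q\le n-1$, this gives $(ii)\Rightarrow(i)$. Let $\gamma$ be the form induced by $H$ and $\tilde H$. It is positive definite on $T_xU$, so some $\xi\in T_xN\setminus T_xU$ is $\gamma$-orthogonal to $T_xU$. By transversality we may scale $\xi$ so that $H_*\xi=\nu+\iota_*\eta$ with $\eta\in N_fM(x)$. The vector $\tilde\eta=\tilde H_*\xi$ is normal to $\tilde f$ and has the same square norm as $H_*\xi$. This is the second equation in (\ref{wu}). In coordinates on $N^{n+1}$ adapted to $U$, and with $\bar\nabla$ the ambient connection,
$$2\la\bar\nabla_{\pa_j}H_*\pa_l,H_*\pa_m\ra=\pa_j\gamma_{lm}+\pa_l\gamma_{jm}-\pa_m\gamma_{jl},$$
and likewise for $\tilde H$. Therefore $\la\hat\alpha,H_*\xi\ra=\la\tilde\alpha,\tilde\eta\ra$, which is the first equation in (\ref{wu}).
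\end{proof}

\begin{remark}
Lemma \ref{fol} also applies to equal curvatures. Let $f\colon M^n\to\R^{n+p}$ and $\tilde f\colon M^n\to\R^{n+q}$ be isometric immersions with $p+q<n$. Suppose that $\alpha(X,X)\ne0$ for all $X\ne0$, as happens when $M^n$ has positive Ricci curvature. Take $G=(f,\tilde f)$ and $L=G_*TM$. Near $t=0$, the two components of $G+t\lambda$ are then immersions with the same induced metric. So, locally on an open dense subset, $f$ and $\tilde f$ have regular isometric extensions. This was known under a restriction on the codimensions \cite{df}, and in general only for singular extensions \cite{fg}.
\end{remark}

\section{Proofs of Theorems \ref{hol} and \ref{main}}

Since $\delta^2=I$, equation (\ref{orth}) is equivalent to
\begin{equation}\label{orth2}
\cV^t\delta\,\cV=J^{-1}.
\end{equation}
The upper left block of size $p+1$ in (\ref{orth2}) is (\ref{quad}). Moreover, if $f$ and $\tilde f$ are holonomic in the same coordinates, then
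\begin{equation}\label{gram}
v_i^{-1}\beta(\pa_i,\pa_i)=\Big(v_i,\ \sum_r\epsilon_rV_{ir}\xi_r,\ \sum_a\tilde\epsilon_a\tilde V_{ia}\tilde\xi_a\Big),
\end{equation}
and the Gram matrix of these $n$ vectors is $\cV J\cV^t$.

\begin{proof}[Proof of Theorem \ref{hol}]
Let $f$ satisfy (\ref{quad}). Give the trivial bundle $M^n\times\R^n$, with canonical basis $b_1,\dots,b_n$, the inner product $(Y,Y')=\sum_i\delta_iY_iY_i'$. Define a connection $D$ on it by
$$(D_jY)_i=\pa_jY_i-h_{ji}Y_j\quad(i\ne j),\qquad (D_jY)_j=\pa_jY_j+\delta_j\sum_{l\ne j}\delta_lh_{jl}Y_l .$$
Then $(D_jY,Y)=\frac12\pa_j(Y,Y)$, so $D$ is metric.

Let $V_r$ denote the columns of $V$. By $(i)$ and $(iv)$ in (\ref{sys}), both $D_jv$ and $D_jV_r$ are multiples of $b_j$. Differentiating the first relation in (\ref{quad}) gives $v_j(D_jv)_j=0$, hence $Dv=0$. The second relation then gives $v_j(D_jV_r)_j=0$, hence $DV_r=0$.

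We claim that $D$ is flat. For distinct $i,j,k$,
$$(D_iD_jY)_k=\pa_i\pa_jY_k-h_{jk}\pa_iY_j-h_{ik}\pa_jY_i-(\pa_ih_{jk}-h_{ji}h_{ik})Y_j .$$
The last term vanishes by $(ii)$ in (\ref{sys}), and the rest is symmetric in $i$ and $j$. Thus the skew-adjoint operator $[D_i,D_j]$ has its image in the nondegenerate plane spanned by $b_i$ and $b_j$. It therefore vanishes on the orthogonal complement of that plane, and on the plane it is either zero or invertible. It annihilates $v$, and $v_i\ne0$, so it is zero.

The orthogonal complement of $v,V_1,\dots,V_p$ is thus a flat parallel subbundle of rank $q$. Since $\delta$ and $J$ have the same signature and $M^n$ is simply connected, this subbundle has a parallel orthonormal frame $\tilde V_1,\dots,\tilde V_q$ with $(\tilde V_a,\tilde V_a)=-\tilde\epsilon_a$. The matrix $\cV=(v,V,\tilde V)$ satisfies (\ref{orth2}), and hence (\ref{orth}). The off-diagonal entries of (\ref{orth}) read
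$$cv_iv_j+\sum_r\epsilon_rV_{ir}V_{jr}=\tilde cv_iv_j+\sum_a\tilde\epsilon_a\tilde V_{ia}\tilde V_{ja},$$
and $D\tilde V_a=0$ contains the equations $\pa_j\tilde V_{ia}=h_{ji}\tilde V_{ja}$. So $(v,h,\tilde V)$ solves (\ref{sys}) for $\tilde c$ and the signs $\tilde\epsilon_a$, and Proposition \ref{fund} yields $\tilde f$.

For any other immersion with the stated properties, the columns of $\tilde V$ form an orthonormal frame of the same subbundle. They are parallel, by the argument used for $V_r$. The two frames thus differ by a constant change of the parallel normal frame, and the immersions are congruent. By (\ref{orth}), the vectors (\ref{gram}) span $W$, so there are no weak-umbilics.

Conversely, let $x$ not be a weak-umbilic. By Lemma \ref{alg}, $p+q=n-1$ and $\rho=n$ near $x$, so we have bases $e_i$ and $w_i$ at each nearby point. They can be chosen smoothly. Indeed, take a smooth section $w$ of $W$ such that the numbers $\lla w,w_i\rra$ are distinct at $x$. Near $x$ the $e_i$ are then the eigenvectors, with simple eigenvalues, of the smooth form $\lla\beta,w\rra$. Define $v_i>0$ and $\delta_i=\pm1$ by
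$$\lla w_i,w_i\rra=\delta_iv_i^{-2}.$$
The matrix $\delta$ has the signature of $W$, which is that of $J$.

Let $\nabla^W$ be the direct sum of the trivial connection and the two normal connections. It is metric, and $\beta$ satisfies the Codazzi equation with respect to it. With $\Gamma_{ij}^k=\la\nabla_{e_i}e_j,e_k\ra$, that equation says that, for distinct $i,j,k$,
$$\Gamma_{ij}^k(w_j-w_k)=\Gamma_{ji}^k(w_i-w_k)\quad\mbox{and}\quad\nabla^W_{e_j}w_i=\Gamma_{ii}^j(w_i-w_j).$$
As the $w_i$ are independent, the first equation gives $\Gamma_{ij}^k=0$. Taking the product of the second with $w_i$ gives $e_j(\log v_i)=-\Gamma_{ii}^j$. Hence
$$[e_i,e_j]=e_j(\log v_i)e_i-e_i(\log v_j)e_j,\qquad\mbox{that is,}\qquad[v_ie_i,v_je_j]=0 .$$
So there are coordinates near $x$ with $\pa_i=v_ie_i$, and both immersions are holonomic in them. The vectors (\ref{gram}) are the $v_iw_i$, whose Gram matrix is $\delta$. This proves (\ref{orth}), and with it (\ref{quad}).
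\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $C$ of weak-umbilics is closed, so its interior and its complement together are dense. Apply Theorem \ref{inter} to the components of the interior and Theorem \ref{hol} to the complement. The two cases exclude each other, since in case $(i)$ every point is a weak-umbilic and in case $(ii)$ none is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
In the proof of Theorem \ref{hol}, the frame $e_1,\dots,e_n$ is determined by $\beta$ up to order and signs. Let $\omega_1,\dots,\omega_n$ be the dual frame. Then
$$\sum_i|\lla w_i,w_i\rra|\,\omega_i^2=\sum_idu_i^2$$
is a globally defined flat Riemannian metric on $M^n$. The assertion follows from Bieberbach's theorem.
\end{proof}

\section{Examples and proof of Theorem \ref{sharp}}

\subsection{Explicit holonomic solutions of Problem $*$}

The formulas below are modelled on the Ribaucour transforms of trivial solutions computed in \cite{ct} for $n=3$. We verify them directly.

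Let $p+q=n-1$, let $\delta_i$ be the sign of the $i$-th diagonal entry of $J$, and put
$$(m_1,\dots,m_n)=\big(c/|c-\tilde c|,\ \epsilon_1,\dots,\epsilon_p,\ 0,\dots,0\big).$$
For functions $\phi_i=\phi_i(u_i)$, write $\Theta=\sum_i\delta_i\phi_i^2$. Choose the values $\phi_i(0)\ne0$ so that $\Theta(0)\ne0$ and $\Theta(0)\ne2\delta_1\phi_1(0)^2$, and choose the $\phi_i'(0)$ arbitrarily. Define $\kappa\in\R$ by requiring that
\begin{equation}\label{first}
\sum_l\big(\phi_l'^2+m_l\phi_l^2\big)=\kappa\Theta
\end{equation}
hold at the origin, and let the $\phi_i$ solve
\begin{equation}\label{ode}
\phi_i''+m_i\phi_i=\kappa\delta_i\phi_i .
\end{equation}
Each $\phi_l'^2+(m_l-\kappa\delta_l)\phi_l^2$ is then constant, so (\ref{first}) holds identically. On a small ball around the origin, set
$$R_{il}=I_{il}-\frac{2\delta_l\phi_l\phi_i}{\Theta},\qquad h_{ij}=-\frac{2\delta_i\phi_i'\phi_j}{\Theta},\qquad v_i=\frac{R_{i1}}{\sqrt{|c-\tilde c|}},\qquad V_{ir}=R_{i,r+1},$$
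where $I$ is the identity matrix. By the choice of the initial values, no $v_i$ vanishes. The matrix $R$ is a reflection for the inner product defined by $\delta$. Hence $R^t\delta R=\delta$, and (\ref{quad}) holds.

Differentiation gives, for distinct $i,j,k$ and any $l$,
$$\pa_jR_{il}=h_{ji}R_{jl}\quad\mbox{and}\quad\pa_jh_{ik}=h_{ij}h_{jk}.$$
These are equations $(i)$, $(iv)$ and $(ii)$ of (\ref{sys}). Since $cv_iv_j+\sum_r\epsilon_rV_{ir}V_{jr}=\sum_lm_lR_{il}R_{jl}$, the left-hand side of $(iii)$ equals
$$-\frac2\Theta\Big(\delta_i(\phi_i''+m_i\phi_i)\phi_j+\delta_j(\phi_j''+m_j\phi_j)\phi_i\Big)+\frac{4\phi_i\phi_j}{\Theta^2}\sum_l\big(\phi_l'^2+m_l\phi_l^2\big).$$
This vanishes by (\ref{first}) and (\ref{ode}). Proposition \ref{fund} and Theorem \ref{hol} now give a pair without weak-umbilics, which proves part (a) of Theorem \ref{sharp}.

\subsection{Pairs with $p+q=n$}

Start with a pair given by (a), with codimensions $p$ and $q-1$, common principal frame $e_1,\dots,e_n$, and a point $x_0$. Compose $\tilde f$ with the isometric immersion $\R^{n+q-1}\to\R^{n+q}$ that rolls the direction $\tilde f_*(e_1+e_2)(x_0)$ onto a unit circle. This adds to $\beta$ one new component $\theta\otimes\theta$, where $\theta$ is a one-form with $\theta(e_1)\theta(e_2)\ne0$ near $x_0$.

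Near $x_0$, the vectors $\beta(e_1,e_2)$ and $\beta(e_i,e_i)$, $1\le i\le n$, span the new space $W$, which has dimension $n+1$. So $\beta$ is not diagonalizable, and there are no weak-umbilics. By the last step in the proof of Theorem \ref{inter}, the pair is nowhere an intersection. This proves part (b).

\subsection{The dimension of the leaves}

Let $H\colon\R^{n+1}\to\R^{n+p+1}$ roll each of the coordinates $x_1,\dots,x_p$ onto a unit circle. Let $\tilde H\colon\R^{n+1}\to\R^{n+q}$ do the same with $x_{p+1},\dots,x_{p+q-1}$. Take a sphere of curvature $c$ through $H(0)$ whose normal at that point is $H_*\pa/\pa x_{n+1}$. Let $M^n$ be a small neighborhood of $0$ in the preimage of that sphere. The restrictions of $H$ and $\tilde H$ to $M^n$ form an intersection, and $dx_1,\dots,dx_{p+q-1}$ are independent on $TM$.

Suppose that a foliation satisfies (\ref{contact}). The spaces $G_*T_xM$, with $x$ in a leaf, span a null subspace. By (\ref{gauss}), this subspace contains $\beta(Z,Y)$ whenever $Z$ is tangent to the leaf and $Y\in TM$. Therefore
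$$0=\lla\beta(Z,Y),\beta(Z,Y)\rra=\sum_{j=1}^{p}dx_j(Z)^2dx_j(Y)^2-\sum_{j=p+1}^{p+q-1}dx_j(Z)^2dx_j(Y)^2$$
for all $Y$. This forces $dx_j(Z)=0$ for $1\le j\le p+q-1$. So the leaves have dimension at most $n-p-q+1$, which proves part (c).\qed

\end{document}
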